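\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\q}{\mathfrak q}
\newcommand{\K}{\mathcal K}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Collapsing singularities of arbitrary multiplicity]{Sharp estimates and the optimal range for the mean field equation with collapsing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blow-up without concentration for the mean field equation when several integer singular sources collapse to one point. Lee, Lin, Tarantello and Yang described such solutions for two sources with $|\alpha_1-\alpha_2|\le1$. We prove a uniform expansion for any number of sources, any multiplicities and any collapsing rates. When the sources collapse at a common rate, we identify the rescaled blow-up points with the zeros of Heine--Stieltjes polynomials, and we construct corresponding solutions. For two sources with $\alpha_1\le\alpha_2$ we determine all possible blow-up masses. In particular, the known picture (at most $\alpha_1$ bubbles, none of them at a source) holds for all data if and only if $(\alpha_1-1)(\alpha_2-\alpha_1-3)<4$. The main tool is a version of Liouville's formula for variable coefficients.
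\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact Riemann surface with a metric of area $1$ and Gauss curvature $K_M$. We consider the mean field equation
\begin{equation}\label{mf}
\Delta u+\rho\Big(\frac{he^{u}}{\int_Mhe^{u}}-1\Big)=4\pi\sum_{i=1}^N\alpha_i(\delta_{q_i}-1),\qquad\int_Mu=0,
\end{equation}
where $0<h\in C^2(M)$, $\rho>0$, the points $q_i$ are distinct and the $\alpha_i$ are positive integers. The equation governs conformal metrics with conical points and self-dual vortices. When the $q_i$ are fixed, blow-up forces all the mass to concentrate at finitely many points \cite{bm,ls,li,bt}. Lin and Tarantello \cite{lt} observed that this can fail when some of the $q_i$ collide.

Suppose that $q_1(t),\dots,q_d(t)\to\q$ as $t\to0$, while the other points are fixed and different from $\q$. Take a holomorphic coordinate $z$ centred at $\q$, in which the metric is $e^{2\sigma}|dz|^2$ with $\sigma(0)=0$. We choose the parameter $t>0$ so that $q_i(t)=O(t)$ for $i\le d$, and we set
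\[
A=\alpha_1+\dots+\alpha_d,\qquad P_t(z)=\prod_{i\le d}(z-q_i(t))^{\alpha_i}.
\]
For an integer $m$ with $1\le m\le A/2$ and $8\pi m<\rho$, the limit problem is
\begin{equation}\label{lim}
\Delta w+(\rho-8\pi m)\Big(\frac{he^{w}}{\int_Mhe^{w}}-1\Big)=4\pi(A-2m)(\delta_\q-1)+4\pi\sum_{i>d}\alpha_i(\delta_{q_i}-1),
\end{equation}
with $\int_Mw=0$. We say that a sequence of solutions $u_t$ of \eqref{mf} has \emph{type $(m,w)$} if $w$ solves \eqref{lim}, $u_t-w\to0$ in $C^1_{\rm loc}(M\setminus\{\q\})$, and
\[
\ell_t:=\log\int_Mhe^{u_t}-\log\Big(\frac{\rho}{\rho-8\pi m}\int_Mhe^w\Big)\to0 .
\]
We write
\[
e^{U_t}=\frac{\rho he^{u_t}}{\int_Mhe^{u_t}},\qquad e^{U_0}=\frac{(\rho-8\pi m)he^{w}}{\int_Mhe^{w}},\qquad \nu=A+1-2m\ge1,
\]
and define $c>0$ by $8c^2=\lim_{z\to0}|z|^{2-2\nu}e^{U_0}$. The solution $w$ is \emph{non-degenerate} if $\Delta+e^{U_0}$ has trivial kernel. This is equivalent to \cite[Definition 1.1]{llty}.

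Our starting point is the following pair of results of Lee, Lin, Tarantello and Yang.
\medskip

\noindent{\bf Theorem A.} \cite[Theorem 1.1]{llty} {\em If $\rho\notin8\pi\mathbb N$, every blow-up sequence $u_t$ has a subsequence of some type $(m,w)$.}
\medskip

\noindent{\bf Theorem B.} \cite[Theorems 1.2--1.4]{llty} {\em Suppose in addition that $d=2$, $q_1=t$, $q_2=-t$ and $|\alpha_1-\alpha_2|\le1$.
\begin{itemize}
\item[(a)] After the dilation $z=ty$, the solutions blow up at $m\le\min\{\alpha_1,\alpha_2\}$ distinct points different from $\pm1$, with mass $8\pi$ at each.
\item[(b)] If $w$ is non-degenerate, the solution away from the bubbles and the heights of the bubbles have explicit expansions with error $O(t\log t)$. The local masses are $8\pi+O(t^2\log t)$.
\end{itemize}}
\medskip

Later, Lee, Lin and Yang \cite{lly} constructed such solutions when $d=2$ and $\alpha_1=\alpha_2=1$, and Lee and Lin \cite{ll} studied uniqueness. For any number of collapsing points, Tarantello \cite{t} proved pointwise estimates when the blow-up mass is $8\pi$. Tarantello and Trapani \cite{tt1} refined this analysis for an application to surfaces of genus three. In \cite{tt2} they point out the difficulty of describing the profile for a general mass, and they avoid it by a global argument.

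Our first theorem describes the profile with no restriction on $d$, on the multiplicities, on the mass, or on the relative rates of collapse. Let $G$ be the Green function of $M$, so that $-\Delta G(\cdot,q)=\delta_q-1$ and $\int_MG(\cdot,q)=0$. Let $\chi$ be a cut-off function that equals $1$ near $\q$ and has small support.

\begin{theorem}\label{th1}
Let $u_t$ have type $(m,w)$. Along a subsequence there are numbers $\e_t\to0$ and coprime polynomials $f_t=\prod_{j=1}^m(z-z_j)$ and $g_t$, with
\[
\deg g_t<m,\qquad z_j=O(t),\qquad \sup_{|z|\le t}|g_t|=O(t^{m+1}),\qquad t^{-m}f_t(ty)\to f_*(y),
\]
for which the following holds. Let $a$ run over the zeros of $f_*$, with multiplicities $n_a$. Fix a small $\eta>0$, and put $D_t=\bigcup_aB_{\eta t}(ta)$ and
\begin{equation}\label{Gamma}
\Gamma_t=8\pi\sum_{j=1}^mG(\cdot,z_j)-4\pi\sum_{i\le d}\alpha_iG(\cdot,q_i)+4\pi(A-2m)G(\cdot,\q).
\end{equation}
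\begin{itemize}
\item[(i)] $u_t=w+\Gamma_t-2\chi\log(1+|g_t/f_t|^2)+O(\e_t)$ uniformly on all of $M$.
\item[(ii)] $\|u_t-w-\Gamma_t\|_{C^1(M\setminus D_t)}+|\ell_t|=O(\e_t)$.
\item[(iii)] $t^2e^{U_t(ty)}dy\rightharpoonup8\pi\sum_an_a\delta_a$, and $\int_{B_{\eta t}(ta)}e^{U_t}=8\pi n_a+O(t^2)$.
\item[(iv)] If $n_a=1$ and $z_j/t\to a$, then
\[
\max_{B_{\eta t}(ta)}\log\frac{e^{U_t}}{|P_t|^2}=\log\frac{8|f_t'(z_j)|^4}{c^2|P_t(z_j)|^4}+O(\e_t).
\]
\end{itemize}
If $w$ is non-degenerate, one can take $\e_t=t$.
\end{theorem}

Thus the estimates of Theorem B(b), centred at the points $z_j$, hold without the logarithms. Non-degeneracy is needed only for the rate $\e_t=t$. A local form of (i), with bounded error, holds with or without concentration (Corollary \ref{local}). It extends to every mass the pointwise estimates of \cite{li,t}, and it covers the non-simple blow-up studied in \cite{kl}.

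By (iii), $f_*$ is determined by the sequence $u_t$. We call it the \emph{limit polynomial}. To identify it, suppose that
\begin{equation}\label{rate}
q_i(t)=ta_i+o(t)\quad(i\le d),\qquad a_1,\dots,a_d\ \text{distinct},
\end{equation}
and put $P_*=\prod_{i\le d}(y-a_i)^{\alpha_i}$. A monic polynomial $f$ is a \emph{Stieltjes polynomial} (see \cite{sz,sch}) if for some polynomial $V$
\begin{equation}\label{hs}
f''-\frac{P_*'}{P_*}f'+\frac{V}{\prod_i(y-a_i)}\,f=0 .
\end{equation}
Inspecting the poles of $(f''-P_*'f'/P_*)/f$ gives an equivalent condition: every zero $a$ of $f$ has multiplicity $1+\operatorname{ord}_aP_*$, and $\Res_aP_*/f^2=0$ at the zeros outside $\{a_1,\dots,a_d\}$. Define
\[
\Lambda_i=(\alpha_i-1)\nu-2(\alpha_i+1),\qquad \K=\Delta\log h+\rho-4\pi\sum_{i=1}^N\alpha_i-2K_M .
\]

\begin{theorem}\label{th2}
Assume \eqref{rate}.

{\rm(i)} The limit polynomial $f_*$ of a sequence of type $(m,w)$ is a Stieltjes polynomial of degree $m$, and
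\begin{equation}\label{rescond}
\Res_{a_i}P_*/f_*^2=0\qquad\text{whenever }\Lambda_i<0 .
\end{equation}

{\rm(ii)} Conversely, let $w$ be a non-degenerate solution of \eqref{lim}. Let $f_*$ be a Stieltjes polynomial of degree $m$ satisfying \eqref{rescond}, and let $I=\{i:f_*(a_i)=0,\ \Lambda_i\ge0\}$. If $I\ne\emptyset$, assume $\K(\q)\ne0$. For each $i\in I$ with $\Lambda_i=0$, assume also
\[
c^{1-2/(\alpha_i+1)}\le\theta_*|\K(\q)|,
\]
where $\theta_*>0$ depends only on $P_*$ and $f_*$. Then for all small $t$ there are solutions $u_t$ of \eqref{mf} which have type $(m,w)$ and limit polynomial $f_*$.
\end{theorem}

So the conditions in (i) are necessary and sufficient when $w$ is non-degenerate, $\K(\q)\ne0$ and no $\Lambda_i$ vanishes.

For two sources one might expect the hypothesis $|\alpha_1-\alpha_2|\le1$ in Theorem B(a) to be removable. It is not, and we can give the exact range. Let $J_m$ be the monic multiple of the Jacobi polynomial $P_m^{(-\alpha_1-1,-\alpha_2-1)}$.

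\begin{theorem}\label{th3}
Let $d=2$, $q_1=t$, $q_2=-t$ and $\alpha_1\le\alpha_2$. Put $m^*=1$ if $\alpha_1=1$, and otherwise
\[
m^*=\max\Big\{\alpha_1,\ \Big\lfloor\frac{\alpha_1+\alpha_2-1}{2}-\frac{2}{\alpha_1-1}\Big\rfloor\Big\}.
\]
\begin{itemize}
\item[(i)] Every sequence of type $(m,w)$ has $m\le m^*$ and limit polynomial $J_m$. If $m\le\alpha_1$, the zeros of $J_m$ are simple and different from $\pm1$. If $m>\alpha_1$, then $1$ is a zero of order $\alpha_1+1$, and the other zeros are simple and different from $-1$.
\item[(ii)] Every $m$ with $1\le m\le m^*$ occurs. More precisely, suppose that $\K(\q)\neq0$ when $\rho=8\pi m$. Then for each $\rho>8\pi m$ close to $8\pi m$ there are solutions of type $(m,w)$ for some $w$.
\end{itemize}
Consequently, conclusion {\rm(a)} of Theorem B holds for all $M$, $h$ and $\rho\notin8\pi\mathbb N$ if and only if
\[
(\alpha_1-1)(\alpha_2-\alpha_1-3)<4 .
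\]
\end{theorem}

For example, take a flat torus, $h\equiv1$, $N=2$, $(\alpha_1,\alpha_2)=(2,9)$ and $\rho$ slightly larger than $24\pi$. Then there are solutions that carry the mass $24\pi$ at the source $q_1$.

The threshold has a simple heuristic explanation. A bubble of mass $8\pi n$ at $a_i$, with $n=\alpha_i+1$, has radius $\lambda\approx t^{\nu/n}$ in the variable $y$. Its balancing equation contains a residue of size $\lambda^n$ and a term of size $t^2\lambda^2\K(\q)$. The second can cancel the first when $\Lambda_i\ge0$. A related competition, at one fixed source in a Dirichlet problem, was found by D'Aprile, Wei and Zhang \cite{dwz}; see also \cite{wu}.

For constant coefficients, Liouville's formula reduces the equation to complex analysis. This has long been used for blow-up problems \cite{ns}, and it leads to Wronskians of polynomials \cite{aln,sch}. The formula comes from a classical flat $SU(2)$ connection. We use the fact that for variable coefficients the same connection has bounded curvature, however the solution blows up. It can therefore be put in a bounded gauge, in the spirit of Uhlenbeck \cite{u}.

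Three questions remain open here. We do not compute the best constant $\theta_*$. We do not decide whether $f_*$ occurs when $I\neq\emptyset$ and $\K(\q)=0$. We do not address uniqueness of the solutions.

Section 2 proves the representation formula. Section 3 contains the bubbling analysis and the proof of Theorem \ref{th2}(i). Theorems \ref{th1}, \ref{th2}(ii) and \ref{th3} are proved in Sections 4, 5 and 6. Appendix A contains an implicit function argument.

\section{A representation formula}
Fix $p>2$ and write $\partial=\partial_z$. We study
\begin{equation}\label{loc}
\partial\db\varphi=|P|^2e^{-2\varphi}-\kappa,\qquad P\text{ holomorphic},\quad\kappa\in L^\infty\text{ real}.
\end{equation}
Near $\q$, equation \eqref{mf} takes this form, with
\begin{equation}\label{dict}
e^{U_t+2\sigma}=8|P_t|^2e^{-2\varphi},\qquad P=P_t,\qquad\kappa=e^{2\sigma}\K/8 .
\end{equation}

Let $H\in W^{2,p}$ be a positive Hermitian $2\times2$ matrix with $\det H=1$, and let $F=(f,g)^T\not\equiv0$ be holomorphic. Put
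\[
|F|_H^2=F^*HF,\qquad\Omega=H^{-1}\partial H,\qquad\Pi=FF^*H/|F|_H^2 .
\]
We call $(H,F)$ a \emph{pair} (for $\kappa$) if
\begin{equation}\label{pair}
\db\Omega=-\kappa(2\Pi-I).
\end{equation}
With $DF=F'+\Omega F$, its \emph{Wronskian} is
\begin{equation}\label{wr}
\Wr=\det(F,DF)=fg'-f'g+\Omega_{21}f^2+(\Omega_{22}-\Omega_{11})fg-\Omega_{12}g^2 .
\end{equation}
Since $\Pi F=F$, we have $\db DF=-\kappa F$, so $\Wr$ is holomorphic. Also $\partial|F|_H^2=F^*H\,DF$ and $\partial\db|F|_H^2=|DF|_H^2-\kappa|F|_H^2$. By Lagrange's identity, $\varphi=\log|F|_H^2$ solves \eqref{loc} with $P=\Wr$ wherever $F\ne0$.

Three operations preserve pairs.
\begin{itemize}
\item Passing to $(T^*HT,T^{-1}F)$, with $T$ holomorphic and $\det T=1$, changes neither $|F|_H$ nor $\Wr$.
\item Multiplying $F$ by a holomorphic function multiplies $\Wr$ by its square.
\item The dilation $z=sy$ multiplies $\kappa$ by $s^2$ and $\Wr$ by $s$.
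\end{itemize}

We shall also write $H=S^*\operatorname{diag}(e^\phi,e^{-\phi})S$ with $S=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{iw}
|F|_H^2=e^\phi|f+\beta g|^2+e^{-\phi}|g|^2,\qquad Q:=\Omega_{21}=e^{2\phi}\partial\bar\beta .
\end{equation}
Conjugation by $S$ turns $\partial+\Omega$ into $\partial+\left(\begin{smallmatrix}\partial\phi&0\\Q&-\partial\phi\end{smallmatrix}\right)$, and $\db$ into $\db-\left(\begin{smallmatrix}0&\db\beta\\0&0\end{smallmatrix}\right)$. Both sides of \eqref{pair} are trace-free and $H$-self-adjoint, and $-\db\Omega=[\partial+\Omega,\db]$. Comparing first columns after conjugation, we see that \eqref{pair} is equivalent to
\begin{equation}\label{sys}
\db Q=-2\kappa\Pi_{21},\qquad\partial\db\phi=|Q|^2e^{-2\phi}-\kappa+2\kappa\frac{e^{-\phi}|g|^2}{|F|_H^2}.
\end{equation}

\begin{proposition}\label{rep}
There are $\kappa_0,C>0$, depending only on $p$, with the following property. If $\varphi\in W^{2,p}(B_3)$ solves \eqref{loc} and $\|\kappa\|_\infty\le\kappa_0$, then there is a pair $(H,F)$ on $B_1$ with
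\[
|F|_H^2=e^\varphi,\qquad\Wr=P,\qquad\|H-I\|_{W^{2,p}(B_1)}\le C\|\kappa\|_\infty .
\]
\end{proposition}

\begin{proof}
First let $\varphi$ be smooth. Define an $SU(2)$ connection $\nabla=d+\mathcal A$ and a section $\mathbf s$ by
\[
\mathcal A_z=\begin{pmatrix}\frac12\partial\varphi&0\\Pe^{-\varphi}&-\frac12\partial\varphi\end{pmatrix},\qquad\mathcal A_{\bar z}=-\mathcal A_z^*,\qquad\mathbf s=\begin{pmatrix}e^{\varphi/2}\\0\end{pmatrix}.
\]
A direct computation using \eqref{loc} gives
\[
\nabla_{\bar z}\mathbf s=0,\qquad\det(\mathbf s,\nabla_z\mathbf s)=P,\qquad[\nabla_z,\nabla_{\bar z}]=\kappa\operatorname{diag}(1,-1).
\]
The last matrix is $\kappa(2\Pi_{\mathbf s}-I)$, where $\Pi_{\mathbf s}$ is the orthogonal projection onto $\mathbf s$.

Pass to the $SU(2)$ frame that is parallel along rays from $0$. In this frame $\mathcal A$ is a radial integral of its curvature, so $|\mathcal A|\le C\|\kappa\|_\infty$ on $B_2$.

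Let $\mathcal C$ be the Cauchy transform on $B_2$. For small $\kappa_0$, the equation $T=I-\mathcal C(\mathcal A_{\bar z}T)$ is solved by contraction in $L^\infty$. It gives $\nabla_{\bar z}T=0$ and $\|T-I\|_{W^{1,p}}\le C\|\kappa\|_\infty$. Since $\mathcal A$ is trace-free, $\det T$ is holomorphic. Dividing $T$ by $\sqrt{\det T}$, we may assume $\det T=1$.

Put $F=T^{-1}\mathbf s$ and $H=T^*T$. In the frame $T$ we have $\nabla_{\bar z}=\db$ and $\nabla_z=\partial+\Omega$. Hence $(H,F)$ is a pair with the required norm and Wronskian. Now $\|\Omega\|_{L^p(B_2)}+\|\db\Omega\|_\infty\le C\|\kappa\|_\infty$. The interior estimate for $\db$ bounds $\Omega$ in $W^{1,p}(B_1)$, and $\partial H=H\Omega$ gives the estimate for $H$.

In general, mollify $\varphi$ and define $\kappa_\epsilon$ by \eqref{loc}. Since $|P|^2e^{-2\varphi}$ is continuous, $\kappa_\epsilon$ differs from the mollification of $\kappa$ by a locally uniform $o(1)$. The corresponding $H_\epsilon$ are bounded in $W^{2,p}$ and the $F_\epsilon$ are bounded, so we can pass to the limit.
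\end{proof}

\begin{proposition}\label{normal}
Let $\varphi_k$ solve \eqref{loc} in a fixed neighbourhood of $0$, with data $P_k$ and uniformly bounded $\kappa_k$. Assume that $\varphi_k$ is uniformly bounded on compact sets not containing $0$. Along a subsequence there are a disc $B$ around $0$, an integer $m\ge0$, positive constants $c_k$ with a positive limit, and pairs $(H_k,F_k)$ on $B$ such that
\[
|F_k|_{H_k}^2=c_ke^{\varphi_k},\qquad\Wr=c_kP_k,\qquad H_k(0)=I .
\]
The $H_k$ are bounded in $W^{2,p}(B)$ and converge in $C^1(\bar B)$. Moreover $F_k=(f_k,g_k)\to(z^m,0)$, where $f_k$ is a monic polynomial of degree $m$ and $g_k$ is a polynomial of degree less than $m$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{rep} on a small disc, after a dilation. By the maximum principle, $F_k\to z^mF_0$ along a subsequence, with $F_0(0)\ne0$. Shrink the disc and apply a fixed holomorphic $T$ whose first column is $F_0$. Then $F_k\to(z^m,0)$.

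By Weierstrass preparation and division, $F_k^{(1)}=e_kf_k$ and $e_kF_k^{(2)}=g_k+b_kf_k$, with $e_k\to1$ and $b_k,g_k\to0$. Thus $F_k=T_k(f_k,g_k)^T$, where $T_k=\left(\begin{smallmatrix}e_k&0\\b_k/e_k&1/e_k\end{smallmatrix}\right)\to I$. We remove $T_k$ by the first operation above. Finally, a constant upper triangular $T$ makes $H_k(0)=I$, and multiplying $F_k$ by a positive constant makes $f_k$ monic again.
\end{proof}

\begin{corollary}\label{local}
Let $-\Delta v_k=V_k|P_k|^2e^{v_k}$ in the Euclidean disc $B_1$, where $P_k$ is holomorphic and $\log V_k$ is bounded in $C^2$. Assume that, for some constants $\mu_k$, $v_k-\mu_k$ is uniformly bounded on compact subsets of $B_1\setminus\{0\}$. Then along a subsequence the blow-up mass at $0$ is $8\pi m$ for an integer $m\geq0$, and
\[
v_k=\mu_k-2\log(|f_k|^2+|g_k|^2)+O(1)
\]
in a fixed neighbourhood of $0$, with $f_k,g_k$ as in Proposition \ref{normal}.
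\end{corollary}

\begin{proof}
Apply Proposition \ref{normal} to $\varphi_k=-\frac12(v_k-\mu_k+\log V_k)$, with the holomorphic function $e^{\mu_k/2}P_k/\sqrt8$. The mass is computed by the divergence theorem on small circles.
\end{proof}

We need an elementary bound. If $f$ is monic of degree $n$, the set $\{|f|\le\epsilon\}$ is covered by $n$ discs of radius $\epsilon^{1/n}$. Integrating over level sets, we get for every bounded set $D$
\begin{equation}\label{area}
\int_D\min\{1,\gamma/|f|\}\le C\gamma^\theta\qquad\text{if }0<\theta<1,\ \theta\le2/n .
\end{equation}
The next lemma is used both in the analysis and in the construction of solutions.

\begin{lemma}\label{mom}
Let $s\to0$, and let $(H,F)$ be pairs for $s^2\kappa(sy)$ on a fixed disc, with $H\to I$ and $\nabla H=O(s)$ uniformly. Let $D_a$ be finitely many smaller discs of radius $\eta$, with disjoint closures. Suppose that $f=\prod f_a$, where $f_a$ is monic of degree $n_a$ and has its zeros within $\eta/2$ of the centre of $D_a$. Suppose also that
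\[
g/f=\sum_a\tau_a,\qquad\tau_a=g_a/f_a,\qquad\deg g_a<n_a,\qquad\gamma_a:=\max_{\partial D_a}|\tau_a|=O(s).
\]
Let $x$ denote $y$ minus the centre of $D_a$. Then
\begin{gather}
\Wr/f^2=\tau_a'+O\big(s(1+|\tau_a|^2)\big)\quad\text{in }D_a,\label{rough}\\
\frac1{2\pi i}\oint_{\partial D_a}x^l\Big(\frac{\Wr}{f^2}-\tau_a'\Big)dy=-\frac{2s^2}{\pi}\int_{D_a}x^l\kappa(sy)\,\pi_a+O(s\gamma_a)\quad(l\ge0),\label{moment}
\end{gather}
where $\pi_a=\tau_a/(1+|\tau_a|^2)+o(1)\min\{1,|\tau_a|\}$. In particular, the right side of \eqref{moment} is $O(s^2\gamma_a^\theta+s\gamma_a)$ whenever $0<\theta<1$ and $\theta\le2/n_a$.
\end{lemma}

\begin{proof}
On $D_a$ the function $\tau^\#=\sum_{b\ne a}\tau_b$ is holomorphic and is $O(s)$ in $C^1$. Put $T=\left(\begin{smallmatrix}1&0\\\tau^\#&1\end{smallmatrix}\right)$ and $F_a=(f_a,g_a)^T$. Then $F=(f/f_a)TF_a$. So $(T^*HT,F_a)$ is a pair with Wronskian $(f_a/f)^2\Wr$. Its metric tends to $I$, and its matrix $\Omega$ is $O(s)$. By \eqref{wr},
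\[
\Wr/f^2=\tau_a'+\Omega_{21}+(\Omega_{22}-\Omega_{11})\tau_a-\Omega_{12}\tau_a^2 .
\]
This gives \eqref{rough}. Stokes' formula for $x^l\Omega_{21}$ and \eqref{pair} give \eqref{moment}, with $\pi_a$ the entry $\Pi_{21}$ of the new pair. The last assertion follows from \eqref{area}, because $|g_a|\le C\gamma_a$ in $D_a$.
\end{proof}

\section{The bubbling analysis and the proof of Theorem \ref{th2}(i)}
Let $u_t$ have type $(m,w)$. We do not assume \eqref{rate} until the end of this section. Apply Proposition \ref{normal} to \eqref{dict}, on a disc $B$ whose closure contains no $q_i$ with $i>d$. The limit of $\varphi$ is $\log|z|^{2m}+O(1)$, so the integer in that proposition is our $m$. We obtain
\begin{equation}\label{main}
e^{U_t+2\sigma}=\frac{8c_t^2|P_t|^2}{|F_t|_{H_t}^4},\qquad\Wr=c_tP_t,\qquad F_t=(f_t,g_t).
\end{equation}
The polynomials are coprime, because $F_t$ does not vanish. Write $\phi_t,\beta_t,Q_t$ for the quantities in \eqref{iw}. Then $\phi_t(0)=\beta_t(0)=0$, $c_t\to c$, and $\phi_t\to\phi_0$ in $C^1$, where
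\begin{equation}\label{phi0}
e^{U_0+2\sigma}=8c^2|z|^{2\nu-2}e^{-2\phi_0},\qquad\partial\db\phi_0=c^2|z|^{2\nu-2}e^{-2\phi_0}-\kappa .
\end{equation}
Let $z_j$ be the zeros of $f_t$, and put $s=\max\{t,|z_1|,\dots,|z_m|\}\to0$.

\begin{lemma}\label{gsmall}
$\sup_{B_s}|g_t|\le Cs^{m+1}$.
\end{lemma}

\begin{proof}
Put $\gamma(r)=r^{-m}\sup_{B_r}|g_t|$ for $r\ge s$. If $f$ is monic of degree $m$ and $\deg g<m$, then $fg'-f'g=0$ forces $g=0$. By compactness and scaling,
\[
\sup_{B_r}|f_tg_t'-f_t'g_t|\ge C^{-1}r^{2m-1}\gamma(r).
\]
By \eqref{wr} and $A\ge2m$, the left side is at most $Cr^{2m}(1+\gamma(r)^2)$. Thus $\gamma(r)\le C_1r(1+\gamma(r)^2)$.

Fix a small $r_0<1/(2C_1)$. Then $\gamma\ne1$ on $[s,r_0]$, while $\gamma(r_0)\to0$. By continuity $\gamma<1$ on this interval, so $\gamma(s)\le2C_1s$.
\end{proof}

Now rescale:
\begin{equation}\label{scale}
\tilde F(y)=s^{-m}F_t(sy),\qquad\tilde H(y)=H_t(sy),\qquad\tilde P(y)=s^{-A}P_t(sy).
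\end{equation}
This is a pair for $s^2\kappa(sy)$, with Wronskian $c_ts^\nu\tilde P$. Along a subsequence $\tilde f\to f_*$ and $\tilde P\to P_*$, while $\tilde g=O(s)$. So Lemma \ref{mom} applies to small discs around the zeros of $f_*$.

Away from these zeros, $\log|\tilde F|_{\tilde H}^2\to\log|f_*|^2$ in $C^1_{\rm loc}$, and the rescaled density $8c_t^2s^{2\nu}|\tilde P|^2/|\tilde F|_{\tilde H}^4$ tends to $0$. By \eqref{loc} and the divergence theorem,
\begin{equation}\label{meas}
s^2e^{U_t(sy)}dy\rightharpoonup8\pi\sum_an_a\delta_a .
\end{equation}

We recall a result of \cite{li,bt}. Suppose that $-\Delta v_k=V_k|x|^{2\alpha}e^{v_k}$ in a disc, with $\alpha\ge0$, bounded mass, and $\log V_k$ bounded in $C^1$. If $v_k$ has bounded oscillation on the boundary and blows up only at $0$, then the blow-up mass is $8\pi(1+\alpha)$. It applies here after we subtract a $C^1$-small potential of $s^2\kappa(sy)$. It gives
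\begin{equation}\label{mult}
n_a=1\ \text{ if }P_*(a)\ne0,\qquad n_a=\alpha_i+1\ \text{ if }q_i/s\to a\text{ for exactly one }i .
\end{equation}

\begin{lemma}\label{res}
Let $a$ be a zero of $f_*$ of multiplicity $n$. If $\nu(n-2)<2n$, then $\Res_aP_*/f_*^2=0$.
\end{lemma}

\begin{proof}
The hypothesis allows us to choose $\theta\in(0,1)$ with $\theta\le2/n$ and $\nu(1-\theta)<2$. We have $\oint x^l\tau_a'=-l\oint x^{l-1}g_a/f_a$ and $f_a\to x^n$. Hence $\gamma_a\le C\max_{1\le l\le n}|\oint x^l\tau_a'|$. Then \eqref{moment} gives
\[
\gamma_a\le C(s^\nu+s^2\gamma_a^\theta+s\gamma_a).
\]
Therefore $\gamma_a\le C(s^\nu+s^{2/(1-\theta)})\le Cs^\nu$. Now take $l=0$ in \eqref{moment}:
\[
c_ts^\nu\big(\Res_aP_*/f_*^2+o(1)\big)=O(s^{2+\nu\theta}+s^{1+\nu})=o(s^\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{sum}
Let $f$ be monic of degree $m\le A/2$. Suppose that its nonzero zeros are simple and satisfy $yf''=Af'$. Then $f=y^m$.
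\end{lemma}

\begin{proof}
Let $b_1,\dots,b_k$ be the nonzero zeros, and suppose $k\ge1$. The hypothesis says that
\[
A-2(m-k)=\sum_{i\ne j}\frac{2b_j}{b_j-b_i}\qquad(1\le j\le k).
\]
Summing over $j$ gives $A-2(m-k)=k-1$. Thus $A=2m-k-1<2m$, a contradiction.
\end{proof}

\begin{proposition}\label{st}
$s=O(t)$.
\end{proposition}

\begin{proof}
Suppose that $s/t\to\infty$ along a subsequence. Then $P_*=y^A$, and $f_*$ has a zero of modulus $1$. By \eqref{mult} the nonzero zeros of $f_*$ are simple. By Lemma \ref{res} they satisfy $f_*''/f_*'=P_*'/P_*=A/y$. This contradicts Lemma \ref{sum}.
\end{proof}

From now on we may take $s=t$ in \eqref{scale}--\eqref{mult} and in Lemma \ref{res}.
\medskip

\noindent{\em Proof of Theorem \ref{th2}(i).} Under \eqref{rate}, \eqref{mult} shows that every zero $a$ of $f_*$ has multiplicity $1+\operatorname{ord}_aP_*$. Lemma \ref{res} applies to the simple zeros, so $f_*$ is a Stieltjes polynomial. For $n=\alpha_i+1$, the hypothesis of that lemma is $\Lambda_i<0$. This gives \eqref{rescond}. \hfill$\square$

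\section{The proof of Theorem \ref{th1}}
The bounds for $z_j$ and $g_t$, and the weak convergence in (iii), were proved in Section 3. We take $p=2+\frac1{2m}$, and $\chi$ supported in $B$.
\medskip

\noindent Step 1. We estimate the contribution of $\tau=g_t/f_t$.

Since $\deg g_t<m$, Lemma \ref{gsmall} and Proposition \ref{st} give
\begin{equation}\label{tau}
|\tau|+(t+|z|)|\tau'|\le\frac{Ct^2}{t+|z|}\quad\text{outside }D_t .
\end{equation}
In $D_t$ we have $|\tau(ty)|\le Ct/|\tilde f(y)|$. So \eqref{area} with $\theta=\frac1{2m}$ gives $\int_{D_t}\min\{1,|\tau|\}\le Ct^p$. Together with \eqref{tau}, this yields
\begin{equation}\label{lp}
\|\min\{1,|\tau|\}\|_{L^p(B)}\le Ct .
\end{equation}
By \eqref{iw},
\begin{equation}\label{L}
\log|F_t|_{H_t}^2=\log|f_t|^2+\phi_t+L,\qquad L=\log\big(|1+\beta_t\tau|^2+e^{-2\phi_t}|\tau|^2\big).
\end{equation}
Since $|\phi_t|+|\beta_t|\le C|z|$, we obtain
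\begin{equation}\label{Lest}
\begin{aligned}
|L-\log(1+|\tau|^2)|&\le C|z|\min\{1,|\tau|\}\le Ct&&\text{in }B,\\
|L|+|\nabla L|&\le C(|\tau|+|z||\tau'|+|\tau||\tau'|)\le Ct&&\text{in }B\setminus D_t .
\end{aligned}
\end{equation}
It follows, after rescaling the integral over $D_t$, that $\|L\|_{L^1(B)}\le Ct$. On fixed annuli in $B$, $L=O(t^2)$ in $W^{2,p}$.
\medskip

\noindent Step 2. We prove (i) and (ii).

The coefficients in \eqref{Gamma} add up to zero, and all the poles are within $O(t)$ of $\q$. Hence $\Gamma_t$ is harmonic away from its poles, and it is $O(t)$ in $C^2_{\rm loc}(M\setminus\{\q\})$. In $B$,
\begin{equation}\label{R}
\Gamma_t=\log\frac{|P_t|^2}{|f_t|^4|z|^{2\nu-2}}+R_t,
\end{equation}
where $R_t$ is harmonic and $O(t)$ in $C^2(\bar B)$. Put
\[
\Psi=U_t-U_0-\Gamma_t+2\chi L .
\]
Where $\chi=1$, \eqref{main}, \eqref{phi0} and \eqref{L} give
\begin{equation}\label{Psi}
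\Psi=2\log(c_t/c)-2(\phi_t-\phi_0)-R_t .
\end{equation}
Therefore $\Psi\to0$ in $C^1(M)$. Set $\e_t=t+\|\Psi\|_{C^1(M)}$. Evaluating \eqref{Psi} at $0$ gives $c_t=c+O(\e_t)$.

We have $U_t-U_0=u_t-w-\ell_t$, and $u_t,w,\Gamma_t$ have mean zero. Integrating $\Psi$ over $M$ thus gives $\ell_t=O(\e_t)$. Now (i) and (ii) follow from \eqref{Lest}.
\medskip

\noindent Step 3. We prove (iii) and (iv).

By \eqref{loc} and \eqref{L}, the mass of $B_{\eta t}(ta)$ is
\[
8\pi n_a+2\oint_{\partial B_{\eta t}(ta)}\partial_r(\phi_t+L)+O(t^2).
\]
The flux of $\phi_t$ is $O(t^2)$, because $\partial\db\phi_t$ is bounded by \eqref{sys}. The flux of $L$ is $O(t^2)$ by \eqref{Lest}. This proves (iii).

Let $n_a=1$. In $B_{\eta t}(ta)$ we have $|g_t(z)-g_t(z_j)|\le Ct^m|z-z_j|\le Ct|f_t(z)|$. Hence
\[
\frac{e^{U_t}}{|P_t|^2}=\frac{8c_t^2(1+O(t))}{(|f_t|^2+|g_t(z_j)|^2)^2}.
\]
Evaluating \eqref{wr} at $z_j$ gives $c_tP_t(z_j)=-f_t'(z_j)g_t(z_j)(1+O(t^2))$. This proves (iv).
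\medskip

\noindent Step 4. We show that $\e_t=O(t)$ when $w$ is non-degenerate.

On $\partial B$, \eqref{wr} and \eqref{tau} give
\[
Q_t=c_tP_t/f_t^2+O(t^2)=c_tz^{\nu-1}+O(t).
\]
By \eqref{sys} and \eqref{lp}, $\|\db Q_t\|_{L^p}\le Ct$. Subtracting the Cauchy transform of $\db Q_t$ and using the maximum principle, we get $Q_t=c_tz^{\nu-1}+O(t)$ uniformly in $B$.

Insert this in the second equation of \eqref{sys}, and use \eqref{phi0}, \eqref{lp} and \eqref{Psi}. On $\{\chi=1\}$ we obtain
\[
\Delta\Psi+e^{U_0}(e^\Psi-1)=O(t)\quad\text{in }L^p .
\]
The same holds on the rest of $M$, where $\Delta(U_t-U_0)=e^{U_0}-e^{U_t}$ and both $\Gamma_t$ and $\chi L$ are $O(t)$ in $W^{2,p}$. Non-degeneracy gives $\|\Psi\|_{W^{2,p}}\le C(t+\|\Psi\|_\infty^2)$. Since $\Psi\to0$, we conclude that $\|\Psi\|_{C^1}\le Ct$. \hfill$\square$

\section{The proof of Theorem \ref{th2}(ii)}
We need two lemmas. The second reduces \eqref{mf} to $2m$ complex equations, and it is proved in Appendix A. Let $B$ be a small coordinate disc around $\q$.

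\begin{lemma}\label{finite}
There are only finitely many Stieltjes polynomials of degree $m\le A/2$.
\end{lemma}

\begin{proof}
They are the monic $f$ that divide $\prod_i(y-a_i)\,(f''-P_*'f'/P_*)$. They form a complex affine algebraic set, so it suffices to show that this set is bounded. If it is not, rescale by the largest modulus of a zero. In the limit we obtain a monic $f\ne y^m$ that divides $y^{d-1}(yf''-Af')$. Its nonzero zeros must be simple, and this contradicts Lemma \ref{sum}.
\end{proof}

\begin{lemma}\label{ift}
Let $w$ be non-degenerate. Consider triples of polynomials $(f,g,P)$ near $(z^m,0,z^A)$, with $f,P$ monic of degrees $m,A$ and $\deg g<m$. Put $F=(f,g)$. There is $H\in W^{2,p}(B)$, depending continuously on the triple, such that $(H,F)$ is a pair and $H(0)=I$ at $(z^m,0,z^A)$. It has the following property.

Suppose that $f,g$ are coprime and $(\Wr-cP)/f^2$ has no poles in $B$. Then $\log(8c^2|P|^2/|F|_H^4)-2\sigma$ extends to a solution $U$ on $M$ of
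\begin{equation}\label{glob}
\Delta U+e^U=\K+2K_M+4\pi\operatorname{div}(P)+4\pi\sum_{i>d}\alpha_i\delta_{q_i},
\end{equation}
where $\operatorname{div}(P)$ is the sum of the Dirac masses at the zeros of $P$, with multiplicity. As the triple tends to $(z^m,0,z^A)$, $U-U_0\to0$ in $C^1_{\rm loc}(M\setminus\{\q\})$ and in $L^1(M)$.
\end{lemma}

For $P=P_t$, a solution of \eqref{glob} has $\int_Me^U=\rho$. So $U-\log h$, minus its mean, solves \eqref{mf}.
\medskip

\noindent Step 1. The reduced equations.

Take $P=P_t$, and use the variables \eqref{scale} with $s=t$. Put $\zeta=ct^\nu$. Call the zeros $a_i$ of $f_*$ with $i\in I$ \emph{special}, and the other zeros \emph{ordinary}. At an ordinary zero $a$ we have $\nu(n_a-2)<2n_a$ and $\Res_aP_*/f_*^2=0$.

Let $D_a$ be a small disc, centred at $a$ if $a$ is ordinary and at $q_i(t)/t$ if $a=a_i$ is special. We seek $\tilde f=\prod f_a$ and $\tilde g/\tilde f=\sum g_a/f_a$, as in Lemma \ref{mom}. By Lemma \ref{ift}, it suffices to find coprime $\tilde f,\tilde g$ with
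\[
M_{a,l}:=\frac1{2\pi i}\oint_{\partial D_a}x^l\,\frac{\Wr-\zeta\tilde P}{\tilde f^2}\,dy=0\qquad(0\le l<2n_a),
\]
where $\Wr$ is the Wronskian of the rescaled pair.

Below we choose rescaled unknowns in a fixed small closed ball. For these, $\gamma_a=O(t)$ for all $a$, so Lemma \ref{mom} applies. Also $\tilde f\to f^\circ$, the product of the $f_a$ over the ordinary zeros and of $(y-a)^{n_a}$ over the special zeros. All limits are uniform in the unknowns.
\medskip

\noindent Step 2. The ordinary zeros.

The principal part of $P_*/f_*^2$ at $a$ has order $n_a+1$ and no residue. So it equals $(g_a^*/x^{n_a})'$ for a unique $g_a^*$ of degree less than $n_a$, and $g_a^*\ne0$ at $x=0$. Put $g_a=\zeta\check g_a$. The unknowns are $f_a$ near $x^{n_a}$ and $\check g_a$ near $g_a^*$.

Use \eqref{moment} with $\theta$ as in Lemma \ref{res}. Since $t^2\zeta^\theta=o(\zeta)$,
\begin{equation}\label{ord}
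\zeta^{-1}M_{a,l}\to\frac1{2\pi i}\oint_{\partial D_a}x^l\Big(\Big(\frac{\check g_a}{f_a}\Big)'-\frac{P_*}{(f^\circ)^2}\Big)dy .
\end{equation}
The right sides form a holomorphic map of the ordinary unknowns alone, with as many equations as unknowns. It vanishes at $(x^{n_a},g_a^*)_a$.

At any nearby zero of this map, $f_a$ and $\check g_a$ are coprime, and $P_*/(f^\circ)^2$ has the same principal parts in $D_a$ as $(\check g_a/f_a)'$. Comparing pole orders and residues shows that $f^\circ$ is a Stieltjes polynomial. By Lemma \ref{finite}, $f^\circ=f_*$, and then $\check g_a=g_a^*$. So the zero is isolated. As the map is holomorphic, its local degree is positive.
\medskip

\noindent Step 3. The special zeros.

Let $a=a_i$ be special, and put $n=\alpha_i+1$ and $\lambda=\zeta^{1/n}$. Since $\Lambda_i\ge0$, we have $n\ge3$ and
\[
\frac{\lambda^{n-2}}{t^2}\to\mu:=\begin{cases}0&\text{if }\Lambda_i>0,\\c^{1-2/n}&\text{if }\Lambda_i=0.\end{cases}
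\]
With $x=\lambda\xi$, write
\[
f_a=\lambda^n\hat f(\xi),\qquad\hat f=\xi^n+\sum_{j<n}b_j\xi^j,\qquad\tau_a=\frac{\hat g(\xi)}{\hat f(\xi)}=\sum_{l\ge1}e_l\xi^{-l}\quad(|\xi|\text{ large}).
\]
The polynomial $\hat g$ is the polynomial part of $\hat f\sum_{l\le n}e_l\xi^{-l}$. For $1\le l<n$ set
\[
e_l=\omega_l\check e_l,\qquad\omega_l=\min\{\lambda^{1/2},\,t^{3/2}\lambda^{2-l}\}.
\]
The unknowns are $b_0,\dots,b_{n-1}$, $\check e_1,\dots,\check e_{n-1}$ and $e_n$. They are bounded, and $e_n$ stays away from $0$. Then $\hat g\to e_n$.

For a fixed large $R$ and $|\xi|\ge R$, we have $|\tau_a|\le C\sum_{l\le n}|e_l||\xi|^{-l}$. Note that $\lambda^n=O(t^2\lambda^2)$, $\omega_1/\lambda\to0$ and $\omega_l\log\lambda\to0$. It follows that
\begin{equation}\label{tail}
\gamma_a\le Ct^{3/2}\lambda^2,\qquad\int_{R'\le|\xi|\le\eta/\lambda}|\tau_a|\,d\xi\le\frac C{R'}+o(1)\quad(R'\ge R).
\end{equation}
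Hence $\int_{D_a}|\pi_a|=O(\lambda^2)$, and
\[
\lambda^{-2}\int_{D_a}\kappa(ty)\pi_a\to\kappa(0)\mathcal J,\qquad\mathcal J=\int_{\mathbb C}\frac{e_n\overline{\hat f}}{|\hat f|^2+|e_n|^2}\,d\xi .
\]
Taking $l=0$ in \eqref{moment}, we obtain
\begin{equation}\label{sp0}
(t\lambda)^{-2}M_{a,0}\to-\frac2\pi\kappa(0)\mathcal J-\mu\Res_aP_*/(f^\circ)^2 .
\end{equation}

Next write $\tilde P/\tilde f^2=x^{n-1}E_t(x)/f_a^2$. Here $E_t$ is holomorphic and converges uniformly on $D_a$, and $E_t(0)\to E\ne0$. The number $E$ depends only on the ordinary unknowns. Since $\Wr$ is holomorphic, we may shrink the contour to $|\xi|=R$. Then \eqref{rough} gives
\begin{equation}\label{inner}
\lambda^{-l}M_{a,l}=\frac1{2\pi i}\oint_{|\xi|=R}\xi^l\Big(\Big(\frac{\hat g}{\hat f}\Big)'-\frac{E_t(0)\xi^{n-1}}{\hat f^2}\Big)d\xi+O(\lambda).
\end{equation}

For $1\le l<n$ we have two estimates. By \eqref{inner}, $\lambda^{-l}M_{a,l}=-le_l+O(\lambda)$. By \eqref{moment} and \eqref{tail}, $\lambda^{-l}M_{a,l}=-le_l+O(t^2\lambda^{2-l})$. The smaller of the two errors is $o(\omega_l)$, so
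\begin{equation}\label{sp1}
(\lambda^l\omega_l)^{-1}M_{a,l}\to-l\check e_l\qquad(1\le l<n).
\end{equation}
For the remaining indices, \eqref{inner} gives
\begin{equation}\label{sp2}
\lambda^{-l}M_{a,l}\to-\frac1{2\pi i}\oint_{|\xi|=R}\xi^l\,\frac{e_n\hat f'+E\xi^{n-1}}{\hat f^2}\,d\xi\qquad(n\le l<2n).
\end{equation}

Now fix the ordinary unknowns at the zero found in Step 2. The $n$ integrals in \eqref{sp2} are obtained from the $n$ coefficients of $e_n\hat f'+E\xi^{n-1}$ by a triangular matrix with unit diagonal. Thus, for every $b_0$, the right sides of \eqref{sp1} and \eqref{sp2} have the non-degenerate zero
\[
\check e_l=0,\qquad e_n=-E/n,\qquad b_1=\dots=b_{n-1}=0 .
\]
There $\mathcal J$ is a $C^1$ function of $b_0$. At $b_0=0$, rotational symmetry gives $\mathcal J=0$ and $\partial_{b_0}\mathcal J=0$, while
\[
\partial_{\bar b_0}\mathcal J=\int_{\mathbb C}\frac{e_n|e_n|^2}{(|\xi|^{2n}+|e_n|^2)^2}\,d\xi\ne0 .
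\]
So $\mathcal J$ is a local diffeomorphism. Recall that $\kappa(0)=\K(\q)/8\neq0$. The right side of \eqref{sp0} therefore has a non-degenerate zero $b_0$, provided $\mu\le\theta_*|\K(\q)|$. The constant $\theta_*>0$ depends only on $n$, $E$ and $\Res_aP_*/f_*^2$, hence only on $P_*$ and $f_*$. This proviso is our hypothesis.
\medskip

\noindent Step 4. Conclusion.

The limit map given by \eqref{ord}, \eqref{sp0}, \eqref{sp1} and \eqref{sp2} is block triangular. The ordinary block involves only its own unknowns, and each special block involves only its own and the ordinary ones. Each diagonal block has an isolated zero of nonzero Brouwer degree, so the same is true of the whole map. We centre the ball of Step 1 at this zero.

The rescaled $M_{a,l}$ are continuous in the unknowns and converge uniformly. For small $t$ they therefore have a common zero, which tends to the zero of the limit map. At this zero $f_a$ and $g_a$ are coprime, since $\check g_a\to g_a^*$ at ordinary points and $\hat g\to-E/n$ at special points.

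Lemma \ref{ift} now gives solutions $u_t$. The convergence stated there shows that they have type $(m,w)$. Finally $\tilde f\to f_*$ and $\tilde g\to0$, so the argument for \eqref{meas} shows that their limit polynomial is $f_*$. \hfill$\square$

\section{The proof of Theorem \ref{th3}}
Here $P_*=(y-1)^{\alpha_1}(y+1)^{\alpha_2}$. Comparing degrees shows that $V$ in \eqref{hs} is constant, and the equation becomes Jacobi's equation
\begin{equation}\label{jac}
(y^2-1)f''-(Ay+\alpha_1-\alpha_2)f'+m(A+1-m)f=0 .
\end{equation}
For a power series solution $\sum k_j(y-1)^j$, this reads
\begin{equation}\label{rec}
(m-j)(A+1-m-j)\,k_j=2(j+1)(\alpha_1-j)\,k_{j+1}\qquad(j\ge0).
\end{equation}
Since $2m\le A$, the factor on the left is positive for $j<m$. So there is exactly one Stieltjes polynomial of degree $m$, namely $J_m$. By Theorem \ref{th2}(i), it is the limit polynomial of every sequence of type $(m,w)$.

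The zeros of $J_m$ outside $\{\pm1\}$ are simple. A zero at $-1$ would have order $\alpha_2+1>m$, so $J_m(-1)\neq0$. If $m\le\alpha_1$, a zero at $1$ is excluded in the same way.

Let $m>\alpha_1$. Then \eqref{rec} forces $k_{\alpha_1}=\dots=k_0=0$ for \emph{every} power series solution. In particular $J_m$ vanishes at $1$, to order $\alpha_1+1$. Suppose that $\Res_1P_*/J_m^2=0$. Then $J_m\int P_*/J_m^2$ is a solution of \eqref{jac} that is holomorphic and nonzero at $1$, which we have just excluded. So the residue is nonzero.

It follows that $J_m$ satisfies \eqref{rescond} if and only if $m\le\alpha_1$ or $\Lambda_1\ge0$. The inequality $\Lambda_1\ge0$ says that $\alpha_1\ge2$ and
\[
m\le\frac{A-1}2-\frac2{\alpha_1-1}.
\]
Thus \eqref{rescond} holds exactly when $m\le m^*$. This proves (i).

For (ii), let $\rho=8\pi m+\epsilon$. After subtracting Green functions, \eqref{lim} at $\epsilon=0$ is the equation $\Delta\psi=0$ for functions of mean zero. By the implicit function theorem, \eqref{lim} has a non-degenerate solution $w$ for small $\epsilon>0$, and $c^2=O(\epsilon)$. Meanwhile $\K(\q)$ stays away from $0$. So Theorem \ref{th2}(ii) applies to $J_m$, even if $\Lambda_1=0$.

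The assumption on $\K(\q)$ can always be met by a choice of $h$. By Theorem A, (i) and (ii), conclusion (a) of Theorem B therefore holds for all data exactly when $m^*=\alpha_1$. Finally, $m^*\ge\alpha_1+1$ is equivalent to $(\alpha_1-1)(\alpha_2-\alpha_1-3)\ge4$. \hfill$\square$

\section{Appendix A: The proof of Lemma \ref{ift}}
Let $B'$ be the disc concentric with $B$ of half the radius. Fix the following bounded linear operators:
\begin{itemize}
\item a right inverse $\mathcal R:W^{1,p}(B)\to W^{2,p}(B)$ of $\db$, with $(\mathcal Rv)(0)=0$;
\item an extension operator $\mathcal E:W^{2,p}(B\setminus B')\to W^{2,p}(M\setminus B')$;
\item the Cauchy integral $\mathcal S$ over $\partial B$, evaluated in $B$.
\end{itemize}
By the Cauchy--Pompeiu formula, $\mathcal S$ maps $W^{1,p}(B\setminus B')$ into the space $\mathcal O^{1,p}$ of holomorphic functions in $W^{1,p}(B)$. By the same formula, $Q\mapsto(\db Q,\mathcal SQ)$ is an isomorphism from $W^{1,p}(B)$ onto $L^p(B)\times\mathcal O^{1,p}$.

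The unknowns are a real $\Psi\in W^{2,p}(M)$ and a complex $Q\in W^{1,p}(B)$. With $\phi_0$ defined by \eqref{phi0}, put
\[
\phi=\phi_0-\Psi/2,\qquad\beta=\mathcal R(\bar Qe^{-2\phi}).
\]
These define $H$ by \eqref{iw}, and $\Omega_{21}=Q$. Define $\Gamma$, $R$ and $L$ from $(f,g,P)$ and $H$ by \eqref{Gamma}, \eqref{R} and \eqref{L}. Set
\[
U=\begin{cases}\log(8c^2|P|^2/|F|_H^4)-2\sigma&\text{in }B,\\U_0+\Gamma+\Psi-\mathcal E(2L+R)&\text{in }M\setminus B'.\end{cases}
\]
The two expressions agree on $B\setminus B'$. We impose three equations.
\begin{enumerate}
\item In $M\setminus B$: $\Delta(U-U_0)+e^U-e^{U_0}=0$. In $B$: the second equation of \eqref{sys}, with all terms moved to the left and multiplied by $-8e^{-2\sigma}$. Together these form one equation in $L^p(M)$.
\item The first equation of \eqref{sys}, in $L^p(B)$.
\item $\mathcal S[(\Wr-cP)/f^2]=0$, in $\mathcal O^{1,p}$, with $\Wr$ given by \eqref{wr}.
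\end{enumerate}

The resulting map is $C^1$ in $(\Psi,Q)$. We claim that it and its derivative are jointly continuous in the unknowns and in $(f,g,P)$. Only the terms $\Pi_{21}$ and $e^{-\phi}|g|^2/|F|_H^2$ need comment. They are smooth functions of $H(z)$ and of the point $[f(z):g(z)]$ in the compact space $\mathbb{CP}^1$. For almost every $z$, this point depends continuously on $(f,g)$. Dominated convergence in $L^p$ proves the claim.

At $(f,g,P)=(z^m,0,z^A)$, the quantities $\Gamma,R,L,\Pi_{21}$ vanish and $\Wr/f^2=Q$. So $(\Psi,Q)=(0,cz^{\nu-1})$ is a solution, and it has $H(0)=I$. The linearization there is
\[
(\dot\Psi,\dot Q)\mapsto\big((\Delta+e^{U_0})\dot\Psi+\mathcal B\dot Q,\ \db\dot Q,\ \mathcal S\dot Q\big),
\]
with $\mathcal B$ a bounded real-linear operator. It is invertible because $w$ is non-degenerate. The implicit function theorem gives a solution depending continuously on $(f,g,P)$, and $(H,F)$ is a pair by \eqref{sys}.

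Suppose that $(\Wr-cP)/f^2$ has no poles. Then it equals its Cauchy integral, so $\Wr=cP$ by (3). If $f,g$ are also coprime, $\log|F|_H^2$ solves \eqref{loc} in $B$ with the holomorphic function $cP$. Together with (1), this gives \eqref{glob}.

The convergence of $U-U_0$ away from $\q$ follows from the continuity in $(f,g,P)$. Convergence in $L^1$ follows because $\log|P|$ and $\log(|f|^2+|g|^2)$ are uniformly integrable. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{aln} A. Ataei, D. Lundholm, D.-T. Nguyen, A generalized Liouville equation and magnetic stability, arXiv:2404.09332.
\bibitem{bt} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, Comm. Math. Phys. 229 (2002), 3--47.
\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
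\bibitem{dwz} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations, arXiv:2610.10968.
\bibitem{kl} T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, J. Differential Geom. 103 (2016), 377--424.
\bibitem{ll} Y. Lee, C.-S. Lin, Uniqueness of bubbling solutions with collapsing singularities, J. Funct. Anal. 277 (2019), 522--557.
\bibitem{llty} Y. Lee, C.-S. Lin, G. Tarantello, W. Yang, Sharp estimates for solutions of mean field equation with collapsing singularity, Comm. Partial Differential Equations 42 (2017); arXiv:1702.07854.
\bibitem{lly} Y. Lee, C.-S. Lin, W. Yang, Existence of bubbling solutions without mass concentration, arXiv:1807.04432.
\bibitem{li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999), 421--444.
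\bibitem{ls} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994), 1255--1270.
\bibitem{lt} C.-S. Lin, G. Tarantello, When ``blow-up'' does not imply ``concentration'': a detour from Brezis--Merle's result, C. R. Math. Acad. Sci. Paris 354 (2016), 493--498.
\bibitem{ns} K. Nagasaki, T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, Asymptotic Anal. 3 (1990), 173--188.
\bibitem{sch} I. Scherbak, A theorem of Heine--Stieltjes, the Wronski map, and Bethe vectors in the $sl_p$ Gaudin model, arXiv:math/0211377.
\bibitem{sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\bibitem{t} G. Tarantello, On the blow-up analysis at collapsing poles for solutions of singular Liouville type equations, arXiv:2206.15309.
\bibitem{tt1} G. Tarantello, S. Trapani, On constant mean curvature 1-immersions of surfaces into hyperbolic 3-manifolds, arXiv:2406.07518.
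\bibitem{tt2} G. Tarantello, S. Trapani, (CMC) 1-immersions of surfaces into hyperbolic 3-manifolds, arXiv:2506.11894.
\bibitem{u} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem{wu} L. Wu, Simple blow-up solutions of singular Liouville equations, arXiv:2305.07264.
\end{thebibliography}
\end{document}
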